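# The two-species Hele-Shaw limit by one time average

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bubba, Perthame, Pouchol and Schmidtchen on the incompressible limit of a two-species tissue model. An elementary estimate shows that the pressure is close, in $L^2_tH^1_x$, to a time average whose Laplacian is bounded. Rellich's theorem then gives strong compactness of the pressure and its gradient. The proof applies directly to weak solutions, in every dimension.

## 1. The theorem and what is new

Let $\Omega$ be $\mathbb R^d$, or a bounded interval with no-flux conditions, and let $Q=(0,T)\times\Omega$. We consider
$$
\partial_t n_i=\operatorname{div}(n_i\nabla p)+f_i,\qquad f_i=n_1F_i(p)+n_2G_i(p),\qquad i=1,2, \tag{1}
$$
with the pressure law $p=n^\gamma$, where $n=n_1+n_2$. Put
$$
R_1=F_1+F_2,\qquad R_2=G_1+G_2,\qquad f=f_1+f_2=n_1R_1(p)+n_2R_2(p).
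$$
We let $\gamma\to\infty$ along a sequence, under two assumptions.

**(H1)** $F_i,G_i\in C^1([0,\infty))$, $R_i'<0$, and $R_i(P_H)\le0$ for some $P_H>0$.

**(H2)** The initial data satisfy $n^0_{i,\gamma}\ge0$, $(n^0_{1,\gamma}+n^0_{2,\gamma})^\gamma\le P_H$, and $n^0_{i,\gamma}\to n^0_{i,\infty}$ in $L^1(\Omega)$.

A *weak solution* of (1) consists of nonnegative functions $n_i\in L^\infty(0,T;L^1\cap L^\infty)$ and $p\in L^\infty(Q)\cap L^2(0,T;H^1)$ that satisfy (1), with its initial data, against test functions in $C^1_c([0,T)\times\overline\Omega)$. As usual, $n_i$ is then weakly continuous in time with values in $L^2$, and
$$
\Big[\int n_i\phi\Big]_s^t=\int_s^t\!\!\int\big(n_i\,\partial_t\phi-n_i\nabla p\cdot\nabla\phi+f_i\phi\big) \tag{2}
$$
for all $s,t\in[0,T]$ and $\phi\in H^1(Q)$. By a cut-off, (2) also holds for bounded $\phi$ with first derivatives in $L^2+L^\infty$. For existence of solutions see [2, 3, 5].

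**Theorem 1.** *Assume (H1) and (H2). Let $(n_{1,\gamma},n_{2,\gamma},p_\gamma)$ be any weak solutions of (1) with $p_\gamma=(n_\gamma)^\gamma$. Along a subsequence, for every bounded open $K\subset\Omega$ and every $1\le q<\infty$,*
$$
n_{i,\gamma}\overset{*}{\rightharpoonup}n_{i,\infty}\ \text{ in }L^\infty(Q),\qquad 
p_\gamma\to p_\infty\ \text{ a.e., in }L^q((0,T)\times K)\text{ and in }L^2(0,T;H^1(K)).
$$
*The limit is a weak solution of (1) with initial data $n^0_{i,\infty}$. It satisfies $0\le n_\infty\le1$, $0\le p_\infty\le P_H$, $p_\infty(1-n_\infty)=0$, and the complementarity relation*
$$
p_\infty\big(\Delta p_\infty+n_{1,\infty}R_1(p_\infty)+n_{2,\infty}R_2(p_\infty)\big)=0. \tag{3}
$$

Here $p\Delta p$ means $\operatorname{div}(p\nabla p)-|\nabla p|^2$, and (3) holds weakly against test functions in $C_c^\infty((0,T)\times\overline\Omega)$.

Theorem 1 contains the main theorem of [1] (Theorems 1.1 and 4.2 there). The case $\Omega=\mathbb R$ is their Cauchy problem. In that case our requirement $n_i\in L^\infty_tL^1_x$ is automatic, by a cut-off and Gronwall's lemma. The interval case covers their $\varepsilon$-regularised problem, for any $\varepsilon=\varepsilon_\gamma\to0$.

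### Previous proofs

The one-species limit with growth is due to Perthame, Quirós and Vázquez [7]. The two-species proof in [1] is one-dimensional. It uses a regularisation, $BV$ estimates and an $L^1$ Aronson–Bénilan estimate. Besides (H1) and (H2), it assumes $R_1(0)=R_2(0)$, compact supports, and bounds on derivatives of the data.

The simplest later proofs that I know are those of Jacobs [5] and David [6], which work in every dimension. They follow work of Price and Xu [3] and of Liu and Xu [4]. The scheme of [6] is also the one used in the recent paper [8]. These proofs first extract weak limits, and then:

1. identify products of weakly convergent sequences by compensated compactness;
2. prove an energy relation for the limit equation, whose source is not yet identified;
3. compare energies, using the monotonicity of $R_i$, to upgrade weak convergence to strong convergence.

In [6], uniformly compact supports are also needed for the convergence of the pressure itself. A Lagrangian approach, based on finer estimates, is given in [9].

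### What is new

In view of [5, 6], the contribution is the proof. The three steps above are replaced by one a priori estimate at fixed $\gamma$, Proposition 3. For an explicit time average $w$ at scale $h$, it reads
$$
\|p-w\|_{L^2_tH^1_x}^2\le C\Big(h+\frac1{\gamma h}\Big).
$$
Thus strong compactness is known before any limit is taken. There is no compensated compactness, no analysis of the limit equation, no propagation of supports, no regularisation of the system, and no $BV$ or Aronson–Bénilan estimate. I have not found this estimate in the literature.

Several ingredients are borrowed. The variable $n^{\gamma+1}$ is used in [3–6], and the monotonicity of $R_i$ in [1, 5, 6]. The exponential time average is the regularisation of Landes [10]. The primitives of $R_i$ occur in the energy of [1, Appendix B].

Sections 2–4 are the complete proof of Theorem 1. Section 5 is not needed for it. There we recover, under (H1) and (H2) alone, three further one-dimensional conclusions of [1]: the pointwise form of (3), segregation, and strong convergence of each density.

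## 2. The standard bounds

We may assume $P_H=1$. Indeed, replace $n_i$ by $P_H^{-1/\gamma}n_i(t,\sqrt{P_H}\,x)$, $p$ by $P_H^{-1}p(t,\sqrt{P_H}\,x)$, and the rates by $F_i(P_H\,\cdot)$ and $G_i(P_H\,\cdot)$. This preserves (1) and the pressure law, and $P_H^{-1/\gamma}\to1$.

Fix $\gamma\ge2$ and drop it from the notation. We write $\|\cdot\|$ for the norm of $L^2(Q)$ and $\iint$ for the integral over $Q$. Constants $C$ do not depend on $\gamma$, or on the parameter $h$ below.

The following facts are standard. We include the usual convexity argument (cf. [11]) that justifies them for weak solutions.

**Lemma 2.** *We have $n\le1$, $|f_i|\le Cn$, $\sup_t\int n\le C$ and $\|\nabla p\|\le C$. Moreover,*
$$
\|\nabla p\|^2\le\iint n^{\gamma-1}f+\frac C\gamma, \tag{4}
$$
*and, weakly against $C_c^\infty((0,T)\times\overline\Omega)$,*
$$
\frac1\gamma\big(\partial_tp-|\nabla p|^2\big)=\operatorname{div}(p\nabla p)-|\nabla p|^2+n^{\gamma-1}f. \tag{5}
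$$

*Proof.* Let $B\in C^1$ be convex, with $B(0)=B'(0)=0$ and $z:=B'(n)\in L^2(0,T;H^1)$. Then
$$B(n(t))-B(n(t-k))\le z(t)\big(n(t)-n(t-k)\big).$$
Multiply by $\phi(t)\ge0$ and use (2), summed over $i$, with the frozen test function $(\phi z)(t)$:
$$
\int\phi(t)\big[B(n(t))-B(n(t-k))\big]\le\int_{t-k}^t\!\int\big[f(s)\,(\phi z)(t)-(n\nabla p)(s)\cdot\nabla(\phi z)(t)\big]\,dx\,ds .
$$
Integrate in $t$ and divide by $k$. For $\phi\in C_c^\infty((0,T)\times\overline\Omega)$, the limits $k\downarrow0$ and $k\uparrow0$ give opposite inequalities. Hence
$$
\partial_tB(n)=\operatorname{div}(zn\nabla p)-n\nabla p\cdot\nabla z+fz. \tag{6}
$$
Next take $\phi=\mathbf 1_{(0,\tau)}(t)$ and $k\downarrow0$, setting $n=n^0$, $f=0$ and $n\nabla p=0$ at negative times. For a.e. $\tau$ we get
$$
\int B(n(\tau))+\int_0^\tau\!\!\int n\nabla p\cdot\nabla z\le\int B(n^0)+\int_0^\tau\!\!\int fz. \tag{7}
$$

First choose $z=(n^\gamma-1)_+$. Then $B(n^0)=0$, $fz\le0$ and $\nabla p\cdot\nabla z\ge0$, so (7) gives $n\le1$. Hence $|f_i|\le Cn$. The mass bound follows from (2) with $\phi=1$ and Gronwall's lemma.

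Now choose $z=\gamma(n^{\gamma-1}-\delta)_+$, which is a Lipschitz function of $p$. As $\delta\downarrow0$,
$$B(n)\to p,\qquad n\nabla z=(\gamma-1)\mathbf 1_{\{n^{\gamma-1}>\delta\}}\nabla p\to(\gamma-1)\nabla p.$$
By dominated convergence, (6) becomes (5), and (7) gives
$$(\gamma-1)\|\nabla p\|^2\le C+\gamma\iint n^{\gamma-1}f.$$
This yields $\|\nabla p\|\le C$, and then (4). ∎

## 3. The estimate

Set $v=\frac{\gamma}{\gamma+1}\,np$, so that
$$\nabla v=n\nabla p,\qquad \partial_tn=\Delta v+f.$$
Since $\gamma n^{\gamma-1}(1-n)\le1-n^\gamma\le1$, we have
$$
0\le(1-n)p\le\frac n\gamma,\qquad 0\le p-v\le\frac{2n}\gamma,\qquad 0\le n^{\gamma-1}-p\le\frac1\gamma. \tag{8}
$$
For $0<h\le1$ define
$$
A_hu(t)=\frac1h\int_0^te^{-(t-s)/h}u(s)\,ds,\qquad w=A_hv .
$$
By Young's inequality, $A_h$ is a contraction of $L^2(Q)$. Thus
$$
h\,\partial_tw=v-w,\qquad w(0)=0,\qquad 0\le w\le1,\qquad \|\nabla w\|\le\|\nabla v\|\le C. \tag{9}
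$$
In particular $w\in H^1(Q)$ is an admissible test function. Also $w,\partial_tw\in L^1(Q)$.

**Proposition 3.** *We have*
$$
\|w\|_{H^1(Q)}+\|\nabla w\|_{H^1(Q)}\le \frac Ch, \tag{10}
$$
$$
\|p-w\|^2+\|\nabla(p-w)\|^2\le C\Big(h+\frac1{\gamma h}\Big). \tag{11}
$$

*Proof of (10).* Apply $A_h$ to $\Delta v=\partial_tn-f$ and integrate by parts in time:
$$
\Delta w=\frac1h\big(n-e^{-t/h}n^0-A_hn\big)-A_hf .
$$
Hence $\|D_x^2w\|=\|\Delta w\|\le C/h$. The time derivatives of $w$ and $\nabla w$ are controlled by (9).

*Proof of (11).* **Test the total equation with $w$.** Since $n(T)\le1$, we have $\int n(T)w(T)\le\int w(T)=\iint\partial_tw$. So (2), summed over $i$, gives
$$
\iint(fw-\nabla v\cdot\nabla w)\le\iint(1-n)\,\partial_tw .
$$
Because $v,w\in[0,1]$ and $h\le1$,
$$\partial_tw=\frac{v-w}h\le\frac{2v-|v-w|}h\le\frac{2p}h-(v-w)^2 .$$
Insert this, add (4), and use (8):
$$
\|\nabla p\|^2-\iint\nabla v\cdot\nabla w+\iint(1-n)(v-w)^2\le\iint f\,(v-w)+\frac C{\gamma h}. \tag{12}
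$$

**Test the $i$-th equation with $H_i(w)$, where $H_i(r)=\int_0^rR_i$.** By (2), Lemma 2 and (9),
$$
\iint n_iR_i(w)\,\frac{v-w}h=\int n_i(T)H_i(w(T))+\iint\big(n_iR_i(w)\nabla p\cdot\nabla w-f_iH_i(w)\big)\le C .
$$
Choose $\kappa\in(0,1]$ with $R_i'\le-\kappa$ on $[0,1]$. Since $|p-v|\le2/\gamma$,
$$
R_i(p)(v-w)\le R_i(w)(v-w)-\kappa(v-w)^2+C/\gamma .
$$
Multiply by $n_i$, sum over $i$ and integrate:
$$
\iint f\,(v-w)\le Ch+\frac C\gamma-\kappa\iint n\,(v-w)^2. \tag{13}
$$

**Combine.** From (12) and (13),
$$
\Big[\|\nabla p\|^2-\|\nabla v\|^2\Big]+\Big[\|\nabla v\|^2-\iint\nabla v\cdot\nabla w\Big]+\kappa\|v-w\|^2\le C\Big(h+\frac1{\gamma h}\Big).
$$
The first bracket is at least $\|\nabla(p-v)\|^2$, because $1-n^2\ge(1-n)^2$. The second is at least $\frac12\|\nabla(v-w)\|^2$, because $\|\nabla w\|\le\|\nabla v\|$. Finally, $\|p-v\|\le C/\gamma$ by (8). The triangle inequality gives (11). ∎

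## 4. Proof of Theorem 1

Let $K$ be a ball, or $K=\Omega$ in the interval case, and put $X=L^2(0,T;H^1(K))$. For fixed $h$, the sequence $(A_hv_\gamma)_\gamma$ is precompact in $X$, by (10) and Rellich's theorem on $(0,T)\times K$. By (11),
$$\limsup_{\gamma\to\infty}\|p_\gamma-A_hv_\gamma\|_X\le C\sqrt h .$$
Since $h$ is arbitrary, the sequence $(p_\gamma)$ is totally bounded in $X$.

Take a diagonal subsequence along which $p_\gamma\to p_\infty$ a.e. and in $X$ for every $K$, and $n_{i,\gamma}\overset{*}{\rightharpoonup}n_{i,\infty}$. As $0\le p_\gamma\le1$, the pressures also converge locally in every $L^q$, $q<\infty$. The bounds on the densities, the masses and $\nabla p_\gamma$ pass to the limit.

Each nonlinear term in (1) is the product of some $n_{j,\gamma}$ with a factor that converges strongly in $L^2((0,T)\times K)$. So the weak formulation passes to the limit, with initial data $n^0_{i,\infty}$ by (H2). In the same way, (8) gives $p_\infty(1-n_\infty)=0$.

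Finally, the left side of (5) tends to zero against every test function. By the strong convergence and (8), its right side tends to
$$\operatorname{div}(p_\infty\nabla p_\infty)-|\nabla p_\infty|^2+p_\infty f_\infty .$$
This is (3). ∎

## 5. Supplements in one dimension

**Theorem 4.** *Let $d=1$ in Theorem 1.*

*(a) For a.e. $t$, $\partial_x^2p_\infty(t)$ is a measure of total variation at most $C$. Thus $p_\infty(t)$ is Lipschitz, and (3) holds at time $t$ as the product of a continuous function and a measure.*

*(b) If $F_2=G_1=0$ and $n^0_{1,\infty}n^0_{2,\infty}=0$, then $n_{1,\infty}n_{2,\infty}=0$ a.e.*

*(c) Along the subsequence of Theorem 1, $n_{i,\gamma}(t)\to n_{i,\infty}(t)$ in $L^1(\Omega)$ for every $t$. Hence the densities converge in $L^1(Q)$.*

*Proof of (a).* Drop the index $\infty$. By (3), for a.e. $t$,
$$\int p_x(\phi p)_x=\int f\phi p$$
for all $\phi\in H^1(\Omega)$ with bounded support. Take $\phi=\psi/(p+\delta)$ with $0\le\psi\in C_c^\infty(\overline\Omega)$. Discard the nonnegative term $\delta\psi p_x^2/(p+\delta)^2$ and let $\delta\downarrow0$:
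$$\int p_x\psi_x\le\int_{\{p>0\}}f\psi .$$
So $p_{xx}+f\mathbf 1_{\{p>0\}}$ is a nonnegative measure. Letting $\psi\uparrow1$ through dilated cut-offs shows that its mass is at most $\int|f|\le C$. ∎

For (b) and (c) we use two classical facts.

**(T) Linear transport** (by characteristics, or see [12]). Let $a(t,m)$ be bounded, and Lipschitz in $m$ uniformly in $t$. Let $u,g$ be bounded with bounded support in $[0,T]\times\mathbb R$, and suppose $u_t+(au)_m=g$ weakly. Then $u\in C([0,T];L^2)$ and $\frac d{dt}\int u^2=\int(2ug-a_mu^2)$.

**(C) $L^1$ contraction** [13]. On the line or a circle, let $\rho_1,\rho_2\ge0$ be weak solutions of $\partial_t\rho_j=\frac\gamma{\gamma+1}\partial_x^2\rho_j^{\gamma+1}+g_j$. Suppose $\rho_j,g_j\in L^\infty_t(L^1\cap L^\infty)$ and $\rho_j^{\gamma+1}\in L^2_tH^1$. Then
$$\|(\rho_1-\rho_2)(t)\|_{L^1}\le\|(\rho_1-\rho_2)(0)\|_{L^1}+\int_0^t\|g_1-g_2\|_{L^1}.$$

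Put $c=n_1/n$, with $c=0$ where $n=0$. Then $f_1=n\,\alpha(c,p)$ and $f=n\,\beta(c,p)$, where
$$
\alpha=cF_1(p)+(1-c)G_1(p),\qquad \beta=cR_1(p)+(1-c)R_2(p).
$$
Let $\Theta(c,p)=2c\alpha-c^2\beta$. The next lemma uses the mass coordinate, a classical device for such systems (cf. [14]).

**Lemma 5.** *For $d=1$, every weak solution of (1), with or without a pressure law, satisfies*
$$
\Big[\int nc^2\Big]_0^t=\int_0^t\!\!\int n\,\Theta(c,p). \tag{14}
$$

*Proof.* Let $M(t,x)=\int_{y<x}n(t,y)\,dy$. By (2),
$$M_x=n,\qquad M_t-p_xM_x=\int_{y<x}n\beta\,dy .$$
The map $M(t,\cdot)$ sends $n\,dx$ to Lebesgue measure on $(0,\int n(t))$, and it is injective outside an $n\,dx$-null set. So $c,\alpha,\beta$ can be written as bounded functions $\tilde c,\tilde\alpha,\tilde\beta$ of $t$ and $m=M(t,x)$. Extend these by zero to $m\in\mathbb R$, and put $a(t,m)=\int_0^m\tilde\beta$.

For $\zeta\in C_c^\infty(\mathbb R)$, use (2) with $i=1$ and $\phi=\zeta(M)$:
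$$
\Big[\int\tilde c\,\zeta\,dm\Big]_0^t=\int_0^t\!\!\int(a\tilde c\,\zeta'+\tilde\alpha\zeta)\,dm\,ds.
$$
Thus $\tilde c_t+(a\tilde c)_m=\tilde\alpha$, and $a_m=\tilde\beta$ is bounded. Apply (T) and change variables back. ∎

*Proof of (b).* For the limit solution, subtract (14) from $[\int nc]_0^t=\int_0^t\!\int n\alpha$. When $F_2=G_1=0$, this gives
$$
\Big[\int nc(1-c)\Big]_0^t=\int_0^t\!\!\int nc(1-c)\big((1-c)F_1(p)+cG_2(p)\big).
$$
By Gronwall's lemma, $nc(1-c)=0$. ∎

*Proof of (c).* **Weak convergence at each time.** On $\mathbb R$, test (2) with a cut-off that vanishes on $[-L,L]$ and equals $1$ for $|x|\ge2L$. Gronwall's lemma gives
$$\int_{|x|>2L}n_\gamma(t)\le C\int_{|x|>L}n^0_\gamma+\frac CL .$$
So the tails are uniformly small. By (2), the functions $t\mapsto\int n_{i,\gamma}(t)\psi$ are equicontinuous for each $\psi\in C_c^\infty(\Omega)$. Therefore $n_{i,\gamma}(t)\rightharpoonup n_{i,\infty}(t)$ weakly in $L^1(\Omega)$ for every $t$. The tail bound also gives $\iint n_\gamma|p_\gamma-p_\infty|\to0$.

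**The fractions.** Expanding the square and using this weak convergence,
$$
D_\gamma(t):=\int n_\gamma(c_\gamma-c_\infty)^2=\int n_\gamma c_\gamma^2-\int n_\infty c_\infty^2+o(1).
$$
Since $\Theta$ is a polynomial in $c$ with coefficients that are $C^1$ in $p$,
$$
\begin{aligned}
n_\gamma\Theta(c_\gamma,p_\gamma)={}&n_\gamma\Theta(c_\infty,p_\infty)+(n_{1,\gamma}-c_\infty n_\gamma)\,\partial_c\Theta(c_\infty,p_\infty)\\
&+O\big(n_\gamma(c_\gamma-c_\infty)^2+n_\gamma|p_\gamma-p_\infty|\big).
\end{aligned}
$$
The first two terms converge weakly to $n_\infty\Theta(c_\infty,p_\infty)$ and $0$.

Now subtract (14) for the limit from (14) for $\gamma$. The initial terms converge by (H2), because $n_1^2/(n_1+n_2)$ is a Lipschitz function of $(n_1,n_2)\in[0,\infty)^2$. By Fatou's lemma, the bounded function $D=\limsup_\gamma D_\gamma$ satisfies $D(t)\le C\int_0^tD$. Hence $D=0$.

**The total density.** Put $b=\beta(c_\infty,p_\infty)\in L^\infty(Q)$. Since $D=0$, we have $f_\gamma=n_\gamma b+e_\gamma$ with $e_\gamma\to0$ in $L^1(Q)$. Let $\tau_y$ denote translation in $x$. In the interval case, first extend all functions to a circle by even reflection. Apply (C) to $n_\gamma$ and $\tau_yn_\gamma$, and then Gronwall's lemma:
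$$
\|\tau_yn_\gamma(t)-n_\gamma(t)\|_{L^1}\le C\Big(\|\tau_yn^0_\gamma-n^0_\gamma\|_{L^1}+\iint n_\gamma|\tau_yb-b|+\|e_\gamma\|_{L^1(Q)}\Big).
$$
The first two terms tend to zero as $y\to0$, uniformly in $\gamma$, by (H2) and the tail bound. The third tends to zero as $\gamma\to\infty$. By the Kolmogorov–Riesz theorem, $(n_\gamma(t))$ is precompact in $L^1$, so it converges strongly to $n_\infty(t)$.

Finally,
$$n_{1,\gamma}-n_{1,\infty}=n_\gamma(c_\gamma-c_\infty)+c_\infty(n_\gamma-n_\infty)\to0\quad\text{in }L^1(\Omega)$$
for every $t$, and $n_{2,\gamma}=n_\gamma-n_{1,\gamma}$. ∎
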